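\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\PCTSP}{\ensuremath{\mathsf{PC^{TSP}}}\xspace}
\newcommand{\PCSTP}{\ensuremath{\mathsf{PC^{STP}}}\xspace}
\newcommand{\PCX}{\ensuremath{\mathsf{PC^X}}\xspace}
\newcommand{\Diam}{\mathsf{Diam}}
\newcommand{\MST}{\mathsf{MST}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A Simple Deterministic PTAS for Prize Collecting TSP\\ and Steiner Tree in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chan, Jiang and Jiang that the prize collecting traveling salesman and Steiner tree problems have polynomial-time approximation schemes in doubling metrics. Our algorithm is deterministic, and it meets their running time bound in the number of terminals, the accuracy and the dimension.

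The earlier algorithm detects regions where an unknown optimal solution may be dense and splits them off recursively. We show that a single dynamic program suffices. The reason is that the dense parts of a connected graph, measured at a suitable resolution and summed over all distance scales, weigh only $O(\log\log n)$ times as much as the graph. This follows from a telescoping sum, and it makes a coarse set of portals affordable in those parts. Penalties play no role in the structural argument.
\end{abstract}

\section{Introduction}
\label{section:intro}

In the prize collecting traveling salesman problem (\PCTSP) and the prize collecting Steiner tree problem (\PCSTP), the input is a metric space with $n$ \emph{terminals}, each carrying a non-negative penalty. One looks for a tour, respectively a tree, that minimizes its length plus the penalties of the terminals it misses. Following~\cite{CJJ}, we write \PCX for either problem.

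\head{Prize Collecting Problems in General and Planar Metrics.}
These problems go back to Balas~\cite{Balas} and Bienstock et al.~\cite{BGSW}. Goemans and Williamson~\cite{GW} gave $2$-approximations for both, and Archer et al.~\cite{ABHK} obtained ratios below $2$; see~\cite{Li} for recent progress on \PCTSP. Both problems are APX-hard in general, but each has a polynomial-time approximation scheme (PTAS) in planar graphs~\cite{BCEHKM}.

\head{Approximation Schemes in Doubling Metrics.}
Talwar~\cite{Talwar} carried Arora's Euclidean method~\cite{Arora} over to metrics of bounded doubling dimension, at the price of quasi-polynomial time. Bartal, Gottlieb and Krauthgamer~\cite{BGK} obtained a PTAS for TSP by decomposing the input into sparse instances. Their framework was refined in~\cite{CJ,CHJ}, and Chan, Jiang and Jiang~\cite{CJJ} extended it to \PCX. We know of no other proof of their theorem. The faster schemes for TSP and Steiner tree~\cite{Gottlieb,BG} use light spanners as well as sparse decompositions. They charge their error to a spanning tree of all terminals, which can be far heavier than the optimum of \PCX. The schemes of Ren and Salavatipour~\cite{RS} for related problems with optional terminals take quasi-polynomial time.

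\head{Our Contributions.}
We give a simpler proof of the main theorem of~\cite{CJJ}, in the following slightly stronger form.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, given $0<\eps<1$ and an instance of \PCX with $n$ terminals in a metric space of doubling dimension at most $k$, finds a $(1+\eps)$-approximate solution in time
\[
n^{2^{O(k)}}\cdot\exp\Big(O\big(\tfrac{k\log\log n}{\eps}\big)^{O(k)}\Big)
\;\le\;
n^{O(1)^{O(k)}}\cdot\exp\Big(\sqrt{\log n}\cdot O\big(\tfrac{k}{\eps}\big)^{O(k)}\Big).
\]
\end{theorem}

The right-hand side is the bound of~\cite{CJJ}, whose algorithm succeeds with constant probability.

\head{Technical Issues.}
The standard dynamic program works on a hierarchy of clusters with $L=O(\log n)$ heights, and lets the solution leave a cluster only through \emph{portals}. (In this discussion $k$ and $\eps$ are constants.) If the portals are spaced at a fraction $2^{-\sigma}$ of the cluster radius, the detours cost a fraction $O(2^{-\sigma})$ of the solution at each height. This suggests taking $2^\sigma\approx L$. A cluster then has $L^{O(k)}$ portals, and we cannot try all their subsets in polynomial time.

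Where the solution is sparse, well chosen cluster boundaries are crossed only a few times, so small subsets suffice~\cite{BGK}. The previous algorithms therefore find the dense regions and remove them. For \PCX this is delicate, since we do not know which terminals are visited. The proof in~\cite{CJJ} uses net-respecting solutions, a local estimator built on~\cite{GW}, a long-chain lemma for Steiner trees~\cite{CHJ}, and a recursion whose penalties depend on earlier answers. Our proof uses none of these.

\head{Our Insight: Coarse Portals Suffice in Dense Regions.}
We leave the dense regions where they are and use portals at two precisions.
\begin{compactitem}
\item[1.] \textbf{Fine portals} have relative spacing $2^{-\tau}$, where $\tau=O(\log L)$. They are cheap enough to use at all $L$ heights. We use them where the solution looks sparse at this resolution, and there only a few are needed.
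\item[2.] \textbf{Coarse portals} have relative spacing $2^{-\sigma}$ and serve everything else. Summed over all heights, the length they serve is only $O(\tau)$ times that of the solution (Lemma~\ref{lemma:crowded} is the main step). Hence $2^\sigma\approx\tau$ is enough. A cluster has just $(\log\log n)^{O(k)}$ coarse portals, and we can try all their subsets.
\end{compactitem}
The distinction between sparse and dense appears only in the analysis. Moreover, the modified solution keeps every vertex of the original one, so its penalty cannot increase.

\head{Ideas Taken from Earlier Work.}
Portals, patching and the dynamic program come from~\cite{Arora,Talwar}. Letting the dynamic program choose the cluster radii, so that sparse regions are rarely cut, is due to~\cite{BGK}. Lemma~\ref{lemma:random} is a discrete version of the truncated exponential argument of~\cite{ABN}. The rescaling, the routing of edges through ancestors and the joint treatment of tours and trees follow~\cite{CJJ}. Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW} let the portal spacing depend on local sparsity in Euclidean space. The potential in Lemma~\ref{lemma:crowded} is the classical Hausdorff pre-measure. Similar sums of diameters serve as potentials in~\cite{BLW,BG}, and the lemma is in the spirit of Jones's traveling salesman theorem~\cite{Jones}. Apart from textbook facts about graphs, we prove everything that we use.

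\head{Paper Organization.}
Section~\ref{section:prelim} reduces Theorem~\ref{thm:main} to a statement about rescaled instances. Section~\ref{section:crowded} bounds the dense parts of a connected graph. Section~\ref{section:struct} proves the structural theorem, and Section~\ref{section:dp} gives the dynamic program.

\section{Preliminaries}
\label{section:prelim}

Let $(X,d)$ be a metric space, $B(x,\rho)$ the closed ball of radius $\rho$ around $x$, and $\Diam(Y)$ the diameter of a set $Y$. The \emph{doubling dimension} is at most $k$ if each ball is covered by $2^k$ balls of half its radius. We take $k$ to be a positive integer and $n\ge16$, and logarithms are to base $2$.

A \emph{$\rho$-packing} is a set whose pairwise distances exceed $\rho$. A \emph{$\rho$-net} of $Y$ is a maximal $\rho$-packing in $Y$, so every point of $Y$ is within distance $\rho$ of it. As in~\cite{CJJ}, we assume access to the metric that lets us build a net of a ball greedily. (If $X$ is listed explicitly, this means scanning the list.)

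\begin{fact}[Packing]
\label{fact:packing}
A $\rho$-packing of diameter at most $R$, where $R\ge\rho$, has at most $(4R/\rho)^k$ points. For $R=16\rho$ this number is $D:=64^k$.
\end{fact}
Indeed, repeated halving covers the packing by that many balls of radius at most $\rho/2$.

\head{Graphs.}
Graphs are finite multigraphs and may have isolated vertices. Loops are discarded. An edge $\{x,y\}$ has weight $d(x,y)$, and $w(G)$ is the total weight of $G$. The sum $G+H$ unites the vertex sets and adds the edge multiplicities. To \emph{thin} a multiset of edges, we repeatedly delete two copies of an edge that has at least three. This preserves components and degree parities. We write $\MST(Y)$ for the weight of a minimum spanning tree of $Y$. Doubling and shortcutting show that
\begin{equation}
\label{eq:mst}
\MST(Y)\le 2w(G)\quad\text{if $G$ is connected and }Y\subseteq V(G).
\end{equation}

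\head{Problem Definition.}
A graph is \emph{feasible} if it is non-empty and connected and, in the case of \PCTSP, all its degrees are even. Let $\pi$ be the penalty function, extended by zero to non-terminals. The task is to find a feasible graph $F$ with $V(F)\subseteq X$ that minimizes
\[
c(F):=w(F)+\pi(X\setminus V(F)).
\]
An Euler tour or a spanning tree of $F$ is then a tour or a tree of no greater cost.

\subsection{Overview}

An instance is \emph{rescaled} if $X$ is finite, satisfies Fact~\ref{fact:packing}, has a distinguished point $x_0$, and has all its non-zero distances in $(2,2^L]$ for an integer $L\ge1$. For such an instance we set
\[
\tau:=\lceil\log(D^2L/\eps^2)\rceil,\qquad
\sigma:=\lceil\log(k\tau/\eps)\rceil,\qquad
M:=2^\tau,\qquad
\delta_i:=2^i/M .
\]
Since $2^{\tau/2}$ is at least both $k/\eps$ and $\tau$, we have $\sigma\le\tau$. The parameters are chosen so that
\begin{equation}
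\label{eq:param}
kDL/M\le\eps\qquad\text{and}\qquad k\tau2^{-\sigma}\le\eps .
\end{equation}
Sections~\ref{section:crowded}--\ref{section:dp} prove the following theorem. All hidden constants in this paper are absolute.

\begin{theorem}[Rescaled Instances]
\label{thm:rescaled}
Given a rescaled instance, one can compute deterministically, in time $|X|^{O(1)}\cdot2^{O(DL)}\cdot\exp(O(k\tau/\eps)^{O(k)})$, a feasible graph $H$ such that
\[
c(H)\le c(F)+O(\eps)\cdot(w(F)+2^L)
\]
for every feasible graph $F$ that contains $x_0$.
\end{theorem}

Theorem~\ref{thm:main} follows by the usual rounding, as we now check.

\head{Rescaling the Instance.}
Solutions that visit at most one terminal are handled by trying each terminal alone. Otherwise, let $F^*$ be an optimal solution and let $x_0,v$ be a farthest pair of terminals on it. Then $d(x_0,v)\le w(F^*)\le n\cdot d(x_0,v)$. By trying $O(n^2\log n)$ possibilities, we may assume that we know $x_0$ and a number $R$ with $w(F^*)\le R\le2w(F^*)$. After shortcutting, $F^*$ has at most $2n$ edges.

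Scale distances and penalties so that $R=2n/\eps$. Replace $X$ by a $2$-net of $B(x_0,R)$ containing $x_0$, and move the penalty of each terminal in this ball to its nearest net point. Terminals outside the ball are missed by $F^*$, and we pay for them too. The new instance is rescaled, with $L=\lceil\log 2R\rceil$ and $|X|\le(8n/\eps)^k$.

\head{Analysis of Approximation Ratio.}
Moving the vertices of $F^*$ to their nearest net points gives a feasible graph $F$ that contains $x_0$. This adds at most $8n$ to the weight and nothing to the penalty. Conversely, given the graph $H$ of Theorem~\ref{thm:rescaled}, we attach by a double edge each terminal whose net point is on $H$. This adds at most $4n$. Since $n=\eps R/2$ and $2^L\le4R\le8w(F^*)$, the result costs $(1+O(\eps))\,c(F^*)$. It remains to divide $\eps$ by a constant.

\head{Analysis of Running Time.}
We have $|X|^{O(1)}2^{O(DL)}=(n/\eps)^{2^{O(k)}}$ and $\tau=O(\frac k\eps\log\log n)$. This gives the first bound of Theorem~\ref{thm:main}, as the exponential factor absorbs $(1/\eps)^{2^{O(k)}}$. For the second bound, apply the inequality $y^a\le(2a)^ae^{y/2}$ with $y=\ln\ln n$ and $a=O(k)$.

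\section{Crowded Points of a Connected Graph}
\label{section:crowded}

Fix a connected graph $F$ in a rescaled instance, and let $S:=V(F)$. The objects of this section are used only in the analysis. For each $0\le i<L$, fix a $\delta_i$-net $P_i$ of $S$.

\begin{definition}[Crowded Points and Spots]
A point $p\in P_i$ is \emph{crowded} if $|P_i\cap B(p,5\cdot2^i)|\ge200M$. Let $P_i^*$ be the set of crowded points of $P_i$. The \emph{spot} of $p\in P_i$ is $Y_p:=S\cap B(p,2\delta_i)$; the index $i$ will be clear from the context.
\end{definition}

For comparison, a straight line has about $10M$ net points at most in such a ball. We think of $\delta_i|P_i|$ as the length of $F$ seen at resolution $\delta_i$. It can be of order $w(F)$ for all $L$ values of $i$. The crowded part of it has a much smaller sum.

\begin{lemma}[Total Crowded Length]
\label{lemma:crowded}
$\sum_{i=0}^{L-1}\delta_i|P_i^*|\le8(\tau+7)\cdot w(F)$.
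\end{lemma}

\begin{proof}
Embed $S$ isometrically in $\ell_\infty^{S}$ by $x\mapsto(d(x,y))_{y\in S}$ and draw the edges of $F$ as segments. This gives a connected set $\Gamma\supseteq S$. Let $\Phi(\rho)$ be the infimum of $\sum_{U\in\mathcal U}\Diam(U)$ over all finite covers $\mathcal U$ of $\Gamma$ by sets of diameter at most $\rho$. Chopping up the segments shows that $0\le\Phi(\rho)\le w(F)$. We claim that
\begin{equation}
\label{eq:drop}
\delta_i|P_i^*|/8\;\le\;\Phi(2^{i-\tau-2})-\Phi(2^{i+5}).
\end{equation}
When we sum over $i$, at most $\tau+7$ positive terms survive on the right, and the lemma follows.

Since $\Phi$ is non-increasing, we may assume in proving~\eqref{eq:drop} that $P_i^*\neq\emptyset$. Take any finite cover $\mathcal U$ of $\Gamma$ by sets of diameter at most $\delta_i/4=2^{i-\tau-2}$. For $p\in P_i$, let $\mathcal U_p$ consist of the members of $\mathcal U$ that have a point within distance $\delta_i/4$ of $p$. These members lie within distance $\delta_i/2$ of $p$, so the families $\mathcal U_p$ are disjoint. As $\Gamma$ is connected and contains another point of $P_i$, the distance from $p$ takes every value in $[0,\delta_i/4]$ on $\Gamma$. Its values on a set $U$ lie in an interval of length $\Diam(U)$. Hence the diameters in $\mathcal U_p$ sum to at least $\delta_i/4$.

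Let $Q$ be a $(10\cdot2^i)$-net of $P_i^*$. Assign each point of $P_i$ within distance $10\cdot2^i$ of $Q$ to a nearest $q\in Q$, and let $G_q$ be the set assigned to $q$. The sets $G_q$ are disjoint and cover $P_i^*$. Each $G_q$ contains $P_i\cap B(q,5\cdot2^i)$, so $|G_q|\ge200M$.

For each $q$, replace all members of $\bigcup_{p\in G_q}\mathcal U_p$ by their union. The diameters removed sum to at least $\delta_i|G_q|/4$. The union has diameter at most $20\cdot 2^i+\delta_i\le21\cdot2^i\le\delta_i|G_q|/8$. We obtain a cover by sets of diameter at most $2^{i+5}$, and its sum of diameters is smaller by at least $\sum_q\delta_i|G_q|/8\ge\delta_i|P_i^*|/8$. This proves~\eqref{eq:drop}.
\end{proof}

\head{Admissible Radii.}
A ball \emph{cuts} a set $Y$ if it contains some but not all points of $Y$. The \emph{admissible radii at height $i$} are the $M$ numbers $2^i+a\delta_i$, for $a=0,\dots,M-1$. They lie in $[2^i,2^{i+1})$. For a fixed center, the radii at which the ball cuts $Y$ form a half-open interval of length at most $\Diam(Y)$. So for every center and every integer $g\geq 1$,
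\begin{equation}
\label{eq:grid}
\text{if }\Diam(Y)\le g\delta_i,\text{ then at most $g$ admissible radii at height $i$ cut $Y$.}
\end{equation}
An admissible radius $\rho$ at height $i$ is \emph{good} for $u\in X$ if $B(u,\rho)$ cuts the spots of at most $1600$ points of $P_i\setminus P_i^*$.

\begin{lemma}[Properties of Spots]
\label{lemma:spots}
The following hold for each $0\le i<L$.
\begin{compactitem}
\item[(i)] $\delta_i|P_i|\le2w(F)+2^L$.
\item[(ii)] $\sum_{p\in P_i}\MST(Y_p)\le2D\cdot w(F)$.
\item[(iii)] Every $u\in X$ has at least $M/2$ good radii at height $i$.
\end{compactitem}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:mst}, $\delta_i(|P_i|-1)\le\MST(P_i)\le2w(F)$.

(ii) By Fact~\ref{fact:packing}, we can greedily color $P_i$ with $D$ colors so that points of equal color are more than $8\delta_i$ apart. The spots of one color have diameter at most $4\delta_i$ and are more than $4\delta_i$ apart. Kruskal's algorithm on their union therefore builds a minimum spanning tree of each spot before it joins any two. By~\eqref{eq:mst}, these trees weigh at most $2w(F)$ in total.

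(iii) Consider the uncrowded points whose spots are cut by some admissible radius around $u$. They are within distance $2^{i+1}+2\delta_i$ of $u$, hence within distance $5\cdot2^i$ of each other. Being uncrowded, they number fewer than $200M$. By~\eqref{eq:grid}, each of their spots is cut by at most $4$ radii. The average radius thus cuts at most $800$ of these spots, and Markov's inequality finishes the proof.
\end{proof}

\section{Hierarchical Decomposition and Light Solutions}
\label{section:struct}

\subsection{Hierarchical Decomposition}

Greedily construct $\{x_0\}=N_L\subseteq N_{L-1}\subseteq\dots\subseteq N_0=X$, where $N_i$ is a $2^i$-net of $X$. Fix an ordering of $X$ that starts with $x_0$.

\begin{definition}[Hierarchical Decomposition]
For each $0\le i\le L$, give every $u\in N_i$ a ball around $u$ whose radius is admissible at height $i$. Assign each point of $X$ to the first $u\in N_i$ whose ball contains it. This defines a partition $\Pi_i$ of $X$.

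The \emph{height-$i$ cluster} $C_i(x)$ of a point $x$ consists of the points that lie in the same part as $x$ in each of $\Pi_i,\dots,\Pi_L$. Its \emph{center} is the point of $N_i$ to which $x$ is assigned.
\end{definition}

A cluster is specified by its point set, height and center. The clusters of a decomposition form a tree, in which $C_{i+1}(x)$ is the parent of $C_i(x)$. The root is $X$, and the leaves are the singletons $C_0(x)=\{x\}$, with center $x$. Every cluster $C_i(x_0)$ has center $x_0$. We count a cluster among its own descendants.

A height-$i$ cluster lies within distance $2^{i+1}$ of its center. Call $u\in N_i$ \emph{near} a set $Y$ if $d(u,Y)\le2^{i+1}$; only such a point can have a height-$i$ ball that meets $Y$. If $\Diam(Y)\le2^{i+3}$, then by Fact~\ref{fact:packing} at most $D$ points of $N_i$ are near $Y$. In particular, a cluster has at most $D$ children.

For non-empty $Y$, let $1+Z_i(Y)$ be the number of parts of $\Pi_i$ that meet $Y$. Each of these parts except the last comes from a ball that cuts $Y$, and no earlier ball contains $Y$. Thus
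\begin{equation}
\label{eq:parts}
Z_i(Y)\le\#\{u\in N_i:\text{the ball of $u$ cuts $Y$ and no earlier ball contains $Y$}\}.
\end{equation}

\begin{lemma}[Random Radii from Arbitrary Lists]
\label{lemma:random}
Suppose each $u\in N_i$ has an increasing list of $M/2$ admissible radii, indexed from $0$. Let each $u$ independently pick index $a$ with probability proportional to $\theta^a$, where $\theta:=D^{-2/M}$. If $\Diam(Y)\le g\delta_i$ for an integer $1\le g\le M/k$, then $\E[Z_i(Y)]=O(kg/M)$.
\end{lemma}

\begin{proof}
For $0\le\alpha\le M/2$ we have $\Pr[a\ge\alpha]=(D\theta^\alpha-1)/(D-1)$, and for $\alpha<0$ this expression is an upper bound. Fix $u$, and let $\alpha$ be the least index at which its ball contains $Y$, or $M/2$ if there is none. The ball contains $Y$ with probability $q_u:=\Pr[a\ge\alpha]$. By~\eqref{eq:grid}, it cuts $Y$ only if $\alpha-g\le a<\alpha$, which has probability at most
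\[
\frac{D(\theta^{\alpha-g}-\theta^\alpha)}{D-1}=(\theta^{-g}-1)\Big(q_u+\frac1{D-1}\Big).
\]
Let $s_u$ be the probability that no ball before that of $u$ contains $Y$. Then $s_uq_u$ is the probability that $u$ has the first ball containing $Y$, so $\sum_us_uq_u\le1$. Summing over the at most $D$ points near $Y$, we get from~\eqref{eq:parts} that
\[
\E[Z_i(Y)]\le(\theta^{-g}-1)\Big(1+\frac D{D-1}\Big)\le3\,(2^{12kg/M}-1)=O(kg/M).\qedhere
\]
\end{proof}

\subsection{Structural Theorem}

We shall reroute a solution through cluster centers. Different clusters may share a center, so it is convenient to take the clusters themselves as vertices. The weight of an edge between two clusters is the distance between their centers.

\begin{definition}[Light Graph]
Let $\widehat F$ be a graph whose vertices are clusters of one decomposition. A descendant of a cluster $C$ is \emph{active for $C$} if an edge of $\widehat F$ joins it to a non-descendant of $C$. By convention, the root is active for itself. The graph is \emph{light} if, for every cluster $C$, say of height $\ell$, the clusters active for $C$ have height at least $\ell-\tau$ and number at most
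\[
r:=D^{\sigma+1}+3200D(\tau+1)=O(k\tau/\eps)^{O(k)}.
\]
\end{definition}

\begin{theorem}[Structural Property]
\label{thm:struct}
Let $F$ be a feasible graph that contains $x_0$. Then some hierarchical decomposition has a light feasible graph $\widehat F$ that contains the root and all leaves $\{x\}$ with $x\in V(F)$, and satisfies
\[
w(\widehat F)\le w(F)+O(\eps)\cdot(w(F)+2^L).
\]
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{section:crowded} for $F$. For each $i<L$ and $u\in N_i$, list $M/2$ good radii, which exist by Lemma~\ref{lemma:spots}(iii). Draw all radii independently as in Lemma~\ref{lemma:random}. We construct a graph $\widehat F$ that is always light and feasible, and that satisfies the weight bound in expectation.

The \emph{height} of an edge $\{x,y\}$ is the largest $i$ with $C_i(x)\ne C_i(y)$. An edge of height $i$ runs between two children of one cluster, so its weight is at most $2^{i+3}$. It is \emph{short} if its weight is at most $\delta_i$, and \emph{long} otherwise.

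\head{Part I: Patching Short Edges.}
Let $F_L:=F$. In round $i=L-1,\dots,0$ we turn $F_{i+1}$ into a graph $F_i$ on the same vertex set $S$, breaking ties by a fixed rule.

Each short edge of height $i$ in $F_{i+1}$ has both ends in $Y_p\cap C$ for some $p\in P_i$ and some height-$(i+1)$ cluster $C$. Assign it to one such pair $(p,C)$. Now consider a pair that receives an edge. The children of $C$ divide $Y_p\cap C$ into $z\ge2$ pieces, where $z-1=Z_i(Y_p\cap C)$. Take a minimum spanning tree of each piece, and join these into one tree by $z-1$ further edges, called \emph{bridges} of $(p,C)$. By~\eqref{eq:mst}, this tree weighs at most
\[
2z\cdot\MST(Y_p)+(z-1)\cdot\Diam(Y_p)\le5(z-1)\cdot\MST(Y_p).
\]
Replace each edge assigned to $(p,C)$ by the tree path between its ends, and thin the union of these paths. Feasibility is preserved. The pair $(p,C)$ adds weight at most $10(z-1)\MST(Y_p)$ and, counting copies, at most $2(z-1)$ bridges.

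Round $i$ removes only edges of height $i$. Its bridges have height $i$, and the other edges it adds have smaller height. Therefore an edge of height $i$ in the final graph $F_0$ is either a bridge from round $i$ or a long edge of $F_{i+1}$. Call it \emph{fine} if it is a bridge of a pair $(p,C)$ with $p$ uncrowded, and \emph{coarse} otherwise.

For a cluster $C$ of height $i+1$, the number of fine edges between its children is at most
\begin{equation}
\label{eq:fine}
\sum_{p\in P_i\setminus P_i^*:\;Y_p\cap C\neq\emptyset}2Z_i(Y_p\cap C)\le2\cdot D\cdot1600 .
\end{equation}
This follows from~\eqref{eq:parts}: a ball that cuts $Y_p\cap C$ also cuts $Y_p$, its center is one of the at most $D$ points near $C$, and its radius is good.

\head{Part II: Rerouting through Ancestors.}
Let $\{x,y\}$ be an edge of $F_0$ of height $i$. Put $j:=\max\{0,i-\tau\}$ if it is fine, and $j:=\max\{0,i-\sigma\}$ if it is coarse. Replace it by the path
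\[
C_0(x),\,C_1(x),\,\dots,\,C_j(x),\;C_j(y),\,\dots,\,C_1(y),\,C_0(y).
\]
If $j=0$, the weight does not change. Otherwise it grows by at most $2\sum_{h=1}^j3\cdot2^h+4\cdot2^j\le16\cdot2^j$. The detour thus costs at most $16\delta_i$ for a fine edge and $16\cdot2^{i-\sigma}$ for a coarse edge.

Let $\widehat F$ be the sum of these paths and two copies of the path $C_0(x_0),\dots,C_L(x_0)$, which has weight zero. Then $\widehat F$ is feasible and contains the root and the required leaves.

To see that $\widehat F$ is light, fix a cluster $C$ of height $\ell$. An edge between a child and its parent can make only $C$ itself active for $C$. A middle edge $\{C_j(x),C_j(y)\}$ makes at most one cluster active for $C$, and does so only if $j\le\ell\le i$.
\begin{compactitem}
\item If $\{x,y\}$ is coarse, then $j\ge\ell-\sigma\ge\ell-\tau$. At most $D^{\sigma+1}$ descendants of $C$, including $C$, have height at least $\ell-\sigma$.
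\item If $\{x,y\}$ is fine, then $j\ge\ell-\tau$ and $\ell\le i\le\ell+\tau$. The edge runs between two children of the height-$(i+1)$ ancestor of $C$. By~\eqref{eq:fine}, there are at most $3200D(\tau+1)$ such edges.
\end{compactitem}

\head{Part III: Expected Weight.}
For $p\in P_i$, let $b_i(p)$ be the sum of $Z_i(Y_p\cap C)$ over the height-$(i+1)$ clusters $C$ that meet $Y_p$. Each term is at most $Z_i(Y_p)$, and there are at most $\prod_{i<h<L}(1+Z_h(Y_p))$ terms. Lemma~\ref{lemma:random} applies to $Y_p$ with $g=4$ at every height $h\ge i$, and different heights are independent. Since $kL\le M$,
\[
\E[b_i(p)]\le O(k/M)\cdot\big(1+O(k/M)\big)^L=O(k/M).
\]
We now bound the four sources of extra weight, using~\eqref{eq:param} each time.

\begin{enumerate}
\item \emph{Patching.} Let $W$ be the total weight of all edges added in Part~I. By Lemma~\ref{lemma:spots}(ii),
\[
\E[W]\le\sum_i\sum_{p\in P_i}10\,\E[b_i(p)]\,\MST(Y_p)=O(kDL/M)\,w(F)=O(\eps)\,w(F).
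\]

\item \emph{Detours of fine edges.} By Lemma~\ref{lemma:spots}(i), their expected cost is at most
\[
\sum_i\sum_{p\in P_i}2\,\E[b_i(p)]\cdot16\delta_i=O(kL/M)(w(F)+2^L)=O(\eps)(w(F)+2^L).
\]

\item \emph{Detours of coarse bridges.} By Lemma~\ref{lemma:crowded}, their expected cost is at most
\[
\sum_i\sum_{p\in P_i^*}2\,\E[b_i(p)]\cdot16\cdot2^{i-\sigma}
=O(k2^{-\sigma})\sum_i\delta_i|P_i^*|=O(k\tau2^{-\sigma})\,w(F)=O(\eps)\,w(F).
\]

\item \emph{Detours of long edges.} Let $E_i$ be the multiset of edges of $F_{i+1}$ with weight in $(2^{i-\tau},2^{i+3}]$. It contains all long edges of height $i$ in $F_{i+1}$, and it depends only on the radii at heights above $i$. Fix those radii. Then $\Pi_i$ separates the ends of $e\in E_i$ with probability $O(k\,w(e)/2^i)$. This is Lemma~\ref{lemma:random} with $g=\lceil w(e)/\delta_i\rceil\le2w(e)/\delta_i$, and it is trivial if $g>M/k$. Each edge of $F$, and each edge added in Part~I, belongs to $E_i$ for at most $\tau+3$ values of $i$. So the expected cost is at most
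\[
O(k2^{-\sigma})\sum_i\E[w(E_i)]\le O(k\tau2^{-\sigma})\,(w(F)+\E[W])=O(\eps)\,w(F).
\]
\end{enumerate}
Hence $\E[w(\widehat F)]\le w(F)+O(\eps)(w(F)+2^L)$, and some choice of radii satisfies this bound.
\end{proof}

\section{A PTAS for Rescaled Instances: Dynamic Program}
\label{section:dp}

We now prove Theorem~\ref{thm:rescaled}. The dynamic program ranges over the clusters of \emph{all} hierarchical decompositions, so it does not need to know which radii are good. It records the connectivity and parities of a partial solution by a small graph.

\begin{definition}[Sketch]
A graph $K$ is a \emph{sketch} of a graph $H$, written $K\preceq H$, if
\begin{compactitem}
\item $V(K)\subseteq V(H)$, and every component of $H$ contains a vertex of $K$;
\item vertices connected in $K$ are connected in $H$;
\item in the case of \PCTSP, $K$ and $H$ have the same vertices of odd degree.
\end{compactitem}
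\end{definition}

Directly from the definition, $\preceq$ is transitive, and $K\preceq H$ and $K'\preceq H'$ imply $K+K'\preceq H+H'$. The relation also survives thinning, and applying the same vertex map to both graphs. A graph with a one-vertex sketch is feasible.

\head{Entries of the Dynamic Program.}
Let $C$ be a cluster of height $\ell$ with center $u$. Its \emph{portals} are the points of $N_{\max\{0,\ell-\tau-1\}}\cap B(u,2^{\ell+2})$. They include the centers of all descendants of $C$ of height at least $\ell-\tau-1$. A graph, possibly empty, is \emph{small for $C$} if it has at most $Dr+1$ vertices, all of them portals of $C$, and at most two copies of each edge. There is an entry $\val(C,K)$ for every cluster $C$ and every graph $K$ that is small for $C$.

\head{Evaluating an Entry.}
For a leaf $C=\{x\}$, the value is $\pi(x)$ if $K$ is empty, $0$ if $K$ is the single vertex $x$, and $\infty$ otherwise.

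For $\ell\ge1$, a \emph{split} of $C$ is the family of children obtained from some choice of admissible radii for the points of $N_{\ell-1}$ near $C$. There are at most $M^D$ splits. We set
\begin{equation}
\label{eq:dp}
\val(C,K):=\min\Big\{w(G)+\sum_{C'\in\mathcal S}\val(C',K_{C'})\;:\;K\preceq G+\sum_{C'\in\mathcal S}K_{C'}\Big\}.
\end{equation}
Here $\mathcal S$ ranges over the splits of $C$, $G$ over the graphs small for $C$, and each $K_{C'}$ over the graphs small for $C'$. The minimum of the empty set is $\infty$. The final entry is $\val(X,K^0)$, where $X$ is the root and $K^0$ is the single vertex $x_0$.

\begin{lemma}[Recovering a Solution]
\label{lemma:sound}
For each finite entry, backtracking yields a graph $H$ with $K\preceq H$ and $w(H)+\pi(C\setminus V(H))\le\val(C,K)$. In particular, the final entry yields a feasible graph of cost at most $\val(X,K^0)$.
\end{lemma}

\begin{proof}
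At a leaf, take $H=K$. Otherwise take a minimizer in~\eqref{eq:dp}, obtain graphs $H_{C'}$ for the children by induction, and let $H:=G+\sum H_{C'}$. Then $K\preceq G+\sum K_{C'}\preceq H$. The cost bound holds because a point of $C'$ missed by $H$ is also missed by $H_{C'}$.
\end{proof}

\begin{lemma}[Light Graphs Are Captured]
\label{lemma:complete}
For $F$ and $\widehat F$ as in Theorem~\ref{thm:struct}, we have $\val(X,K^0)\le w(\widehat F)+\pi(X\setminus V(F))$.
\end{lemma}

\begin{proof}
Let $C$ be a cluster of the decomposition of $\widehat F$. Let $H_C$ be the subgraph of $\widehat F$ induced by the descendants of $C$, and let $A_C$ be the set of clusters active for $C$. Since $\widehat F$ is feasible and contains the root, $A_C$ meets every component of $H_C$. For \PCTSP, it also contains every odd-degree vertex of $H_C$.

For each component of $H_C$, list its vertices in $A_C$ as $v_1,\dots,v_s$. Join $v_j$ to $v_{j+1}$ by one edge if an odd number of $v_1,\dots,v_j$ have odd degree in $H_C$, and by two edges otherwise. This gives a sketch $K_C$ of $H_C$ with vertex set $A_C$, in which two vertices are connected exactly when they are connected in $H_C$.

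If $C$ is not a leaf, write $H_C=G_C+\sum H_{C'}$, where $C'$ ranges over the children of $C$ and $G_C$ holds the remaining edges. As the vertex set of $G_C$ we take $\bigcup A_{C'}$, together with $C$ if $C\in V(\widehat F)$. This set contains $A_C$. Each $H_{C'}$ meets the other summands only in $A_{C'}$. So replacing $H_{C'}$ by $K_{C'}$ changes neither the connectivity among the vertices of $G_C$ nor, for \PCTSP, their parities. It follows that $K_C\preceq G_C+\sum K_{C'}$.

Let a bar denote the operation of replacing each cluster by its center and then thinning. Then $\overline K_C\preceq\overline G_C+\sum\overline K_{C'}$ and $w(\overline G_C)\le w(G_C)$. As $\widehat F$ is light, $\overline K_C$ and $\overline G_C$ are small for $C$. The inequality
\[
\val(C,\overline K_C)\le w(H_C)+\pi(C\setminus V(F))
\]
holds at the leaves, and so by~\eqref{eq:dp} and induction it holds for every $C$. At the root it is the claim.
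\end{proof}

\begin{lemma}[Running Time]
\label{lemma:time}
All entries can be computed in time $|X|^{O(1)}\cdot2^{O(DL)}\cdot\exp(O(k\tau/\eps)^{O(k)})$.
\end{lemma}

\begin{proof}
We first count the clusters. Fix $x$ and $\ell$, and let $B:=B(x,2^{\ell+2})$. In every decomposition, $C_\ell(x)\subseteq B$. Hence this cluster and its center are determined by the intersections of $B$ with the balls at heights $i\ge\ell$. At each such height, at most $D$ points of $N_i$ are near $B$. For each of them the intersection has at most $M$ possible values. If $i\ge\ell+\tau+3$, it has at most three: then $\Diam(B)\le\delta_i$, so by~\eqref{eq:grid} at most one admissible radius cuts $B$. Over all decompositions there are therefore at most
\[
|X|\,(L+1)\cdot M^{D(\tau+3)}\cdot3^{D(L+1)}
\]
clusters. We list them from the root downwards by trying all splits and discarding duplicates. Everything listed is a cluster of some decomposition, because a cluster does not depend on the radii below its height.

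By Fact~\ref{fact:packing}, a cluster has at most $2^{k(\tau+6)}$ portals. So it has at most $\exp(O(k\tau D^2r^2))$ small graphs. Evaluating~\eqref{eq:dp} for all $K$ means trying at most $M^D$ splits and, for each, all tuples of at most $D+2$ small graphs. This makes $\exp(O(k\tau D^3r^2))=\exp(O(k\tau/\eps)^{O(k)})$ trials per cluster. Each trial only compares the components and parities of two graphs on $X$.
\end{proof}

By Lemmas~\ref{lemma:sound} and~\ref{lemma:complete} and Theorem~\ref{thm:struct}, the algorithm returns a feasible graph of cost at most $c(F)+O(\eps)(w(F)+2^L)$ for every feasible $F$ that contains $x_0$. Together with Lemma~\ref{lemma:time}, this proves Theorem~\ref{thm:rescaled}, and hence Theorem~\ref{thm:main}.

\end{document}
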